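\documentclass[oneside,10pt]{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,width=160mm,top=27mm,bottom=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pt}{\partial}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\oc}{\omega_\circ}
\newcommand{\od}{\omega^\dagger}

\begin{document}
\title[The range of the Legendre-Fenchel identity on $\R^d\times\T^m$]
{The range of the Legendre-Fenchel identity for the nonlinear Schr\"odinger equation on $\R^d\times\T^m$: finitely many gaps and the critical cases}
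\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo proved a Legendre-Fenchel identity between the ground state levels with prescribed mass and with prescribed frequency for the focusing NLS on $\R^d\times\T$. It holds for energy-subcritical powers, along a sequence of masses tending to zero. We study the identity for all masses and for all powers from the mass-critical to the energy-critical one, including the doubly critical equation on $\R^d\times\T^2$. In every dimension it holds exactly outside a finite union of open intervals of masses. It holds for all small masses if the power is energy-subcritical, and for no small mass if the power is energy-critical. For the quintic equation on $\R\times\T^2$, and for both energy-critical models in high dimensions, we determine the exceptional masses completely. In particular, on $\R\times\T^2$ the identity fails at every mass below that of the line soliton. This follows from a Sobolev inequality on the waveguide in which both constants are optimal.
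\end{abstract}

\maketitle

\section{Introduction}
We consider the stationary focusing nonlinear Schr\"odinger equation (NLS)
\begin{align}\label{nls}
-\Delta_{x,y}u+\omega u=|u|^\alpha u
\end{align}
on the waveguide $\Omega=\R^d_x\times\T^m_y$, where $\T=\R/2\pi\Z$. Put $n=d+m$. Scattering for the associated evolution is expected when the power is at least mass-critical in dimension $d$ and at most energy-critical in dimension $n$. We therefore assume throughout that $\alpha<\infty$ and
\begin{align}\label{range}
m\in\{1,2\},\qquad 2_*:=\frac4d\leq\alpha\leq 2^*:=\frac4{n-2},
\end{align}
with $2^*=\infty$ if $n=2$. For $m=2$ only the doubly critical power $\alpha=2_*=2^*$ is allowed.

Let $M$, $E$, $S_\omega$ and $K$ be the mass, the energy, the action and the semivirial, as defined in Section \ref{sec notation}. Ground states of \eqref{nls} can be sought at fixed mass or at fixed frequency, through
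\begin{align*}
m_c:=\inf\{E(u):M(u)=c,\ K(u)=0\},\qquad
\gamma_\omega:=\inf\{S_\omega(u):u\neq0,\ K(u)=0\}.
\end{align*}
The first level separates global solutions from blow-up \cite{Luo_inter,LuoLF}, while the second is easier to analyze. Following the duality of Dovetta, Serra and Tilli \cite{DST}, Luo related them by means of the sets
\[A_c:=\{\omega>0:\gamma_\omega\text{ has a minimizer of mass }c\}.\]

\begin{theorem}[The identity along a sequence of masses, \cite{LuoLF}]\label{thm luo}
Let $m=1$ and $\alpha<2^*$. Then $A_{c_k}\neq\varnothing$ for some sequence $c_k\to0$, and $m_c=\gamma_\omega-\frac12c\omega$ whenever $\omega\in A_c$.
\end{theorem}

Let $Q$ be the positive radial decaying solution of $-\Delta Q+Q=Q^{\alpha+1}$ on $\R^d$. Set $\bar c:=\infty$ if $\alpha>2_*$, and $\bar c:=(2\pi)^m\|Q\|_{L^2(\R^d)}^2$ if $\alpha=2_*$. We call the elements of
\[\cG:=\{c\in(0,\bar c):A_c=\varnothing\}\]
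the \textit{exceptional masses}. It was conjectured in \cite{LuoLF} that $\cG=\varnothing$ in the setting of Theorem \ref{thm luo}. The energy-critical cases were left aside there. Luo \cite{Luo26} has since proved that for $m=1$ and $\alpha=2_*$ the level $m_c$ is attained for every $c\in(0,\bar c)$, by an argument which does not decide whether $A_c\neq\varnothing$. The general link between masses of action ground states and one-sided derivatives of the action level is studied in \cite{DST,DDGS}. Concavity of the level alone would allow infinitely many gaps in the set of masses.

Our first result describes $\cG$ in the whole range \eqref{range}.

\begin{theorem}[The range of the Legendre-Fenchel identity]\label{thm main}
Let $d\geq1$ and assume \eqref{range}. Then
\begin{itemize}
\item[(i)] The concave function $\omega\mapsto\gamma_\omega$ is of class $C^1$ outside a finite set $\Sigma\subset(0,\infty)$. The set $\cG$ is a finite, possibly empty, union of open intervals. Each of them lies in $(2\gamma'_+(\omega),2\gamma'_-(\omega))$ for some $\omega\in\Sigma$.
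\item[(ii)] If $c\in(0,\bar c)\setminus\cG$, then $A_c$ consists of a single frequency $\omega_c$, and
\[m_c=\gamma_{\omega_c}-\tfrac12c\,\omega_c=\max_{\omega>0}\big(\gamma_\omega-\tfrac12c\,\omega\big).\]
If $c\in\cG$, then $m_c>\max_{\omega>0}(\gamma_\omega-\frac12c\omega)$.
\item[(iii)] If $\alpha<2^*$, then $A_c\neq\varnothing$ for all sufficiently small $c$. For the quintic equation on $\R\times\T$ the same holds for all $c<\bar c$ sufficiently close to $\bar c$.
\item[(iv)] If $\alpha=2^*$, then $A_c=\varnothing$ for all sufficiently small $c$.
\end{itemize}
\end{theorem}

The idea behind (i) is to take $u/Q$, after rescaling, as the unknown. The equation then becomes a real analytic Fredholm problem, although $\alpha$ need not be an integer, and subanalytic geometry applies. At large frequencies we use a uniqueness theorem of Berestycki and Wei \cite{BW}, which accounts for the first assertion in (iii). The second one combines (i) with the rigidity theorem of Dolbeault, Esteban and Loss \cite{DEL}.

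We next ask how large the gap in (iv) is. Let $\cS$ be the best constant in the Sobolev inequality $\cS\|u\|^2_{2n/(n-2)}\leq\|\nabla u\|_2^2$ on $\R^n$, and let $\widehat\gamma_\omega$ be the analogue of $\gamma_\omega$ on $\R^d$. For $\alpha=2^*$ define $\oc$ and $c_\circ$ by
\begin{align}\label{def oc}
(2\pi)^m\widehat\gamma_{\oc}=\frac1n\cS^{n/2},\qquad c_\circ:=\frac{m\,\cS^{n/2}}{n\,\oc}.
\end{align}

\begin{theorem}[The exceptional masses in the energy-critical case]\label{thm crit}
There exists $d_0$ with the following property. Let $\alpha=2^*$, and let either $(d,m)=(1,2)$, or $d\geq d_0$ and $m\in\{1,2\}$. Then
\[\gamma_\omega=\min\Big\{(2\pi)^m\widehat\gamma_\omega,\ \frac1n\cS^{n/2}\Big\}\qquad\text{for all }\omega>0.\]
Minimizers exist if and only if $\omega\leq\oc$, and they are all independent of $y$. Moreover $\cG=(0,c_\circ)$. If $m=2$, then $c_\circ=\bar c$, so that every mass in $(0,\bar c)$ is exceptional.
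\end{theorem}

\begin{remark}
The formula for $\gamma_\omega$ amounts to the inequality
\[\cS\|u\|_{2n/(n-2)}^2\leq\|\nabla u\|_2^2+\oc\|u\|_2^2,\qquad u\in H^1(\Omega),\]
in which neither constant can be improved. Thus it computes the second best Sobolev constant in the sense of Hebey and Vaugon, see \cite{HV,DD}. On $\R\times\T^2$ one has $\oc=1/(4\pi)$.
\end{remark}

Gaps also occur in the setting of Theorem \ref{thm luo}, so the intervals in Theorem \ref{thm main} (i) cannot be dispensed with there.

\begin{corollary}[Gaps below the critical power]\label{cor}
Let $m=1$ and $d\geq2$. A mass which is exceptional for $\alpha=2^*$ is exceptional for all $\alpha<2^*$ sufficiently close to $2^*$.
\end{corollary}

\begin{remark}
For $m=1$, $d\geq3$ and $\alpha=2^*$, it is stated in \cite[Thm.~1.1 (3)]{BW} that the equivalent Neumann problem on a strip has $y$-dependent least energy solutions for widths in a nonempty interval $(L_*,L_{**}]$. Theorem \ref{thm crit} shows that in fact $L_*=L_{**}$ when $d$ is large. From \cite{BW} we use only Theorem 1.1 (2), whose proof does not depend on that statement.
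\end{remark}

\begin{remark}
Two questions remain open. We expect Theorem \ref{thm crit} to hold in all dimensions, but we have not proved this, nor have we computed $d_0$. We also do not know whether $\cG$ is empty for the mass-critical equations on $\R\times\T$ and $\R^2\times\T$.
\end{remark}

Section \ref{sec 2} contains the basic facts on $\gamma_\omega$. Theorem \ref{thm main} and Corollary \ref{cor} are proved in Section \ref{sec 3}, and Theorem \ref{thm crit} in Section \ref{sec 4}.

\subsection{Notation and definitions}\label{sec notation}
We write $z=(x,y)$, and $A\lesssim B$ means $A\leq CB$. Norms and integrals are taken over $\Omega$ unless indicated otherwise. Set
\[p:=\alpha+2,\qquad\theta:=\frac{\alpha d}{2p}\in(0,1),\qquad\beta:=\frac{p(1-\theta)}\alpha=1+\frac2\alpha-\frac d2\in(0,1].\]
Then $\widehat\gamma_\omega=\omega^\beta\widehat\gamma_1$. We have $\beta=1$ exactly when $\alpha=2_*$, and then $2\widehat\gamma_1=\|Q\|^2_{L^2(\R^d)}$. If $\alpha=2^*$, then $\theta=d/n$ and $\beta=m/2$. For $u\in H^1(\Omega)$ let
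\begin{gather*}
X(u):=\|\nabla_xu\|_2^2,\quad Y(u):=\|\nabla_yu\|_2^2,\quad M(u):=\|u\|_2^2,\quad P(u):=\|u\|_p^p,\\
E:=\tfrac12(X+Y)-\tfrac1pP,\qquad S_\omega:=E+\tfrac\omega2M,\qquad K:=X-\theta P,\\
R_\omega:=\frac{X+Y+\omega M}{P^{2/p}},\qquad
J_\omega:=\Big(\frac X\theta\Big)^\theta\Big(\frac{Y+\omega M}{1-\theta}\Big)^{1-\theta}P^{-2/p},
\end{gather*}
and let $u^t(x,y):=t^{d/2}u(tx,y)$. Finally,
\[\sigma_\omega:=\inf_{u\neq0}R_\omega(u)>0,\qquad
\cM_\omega:=\{u\geq0:R_\omega(u)=\sigma_\omega,\ P(u)=\sigma_\omega^{p/\alpha}\}.\]
The elements of $\cM_\omega$ solve \eqref{nls}. They are smooth and positive, and decay exponentially. By the Harnack inequality and interior estimates they satisfy $|\nabla^ju|\lesssim u$ for each $j$. This justifies all integrations by parts below.

\section{Ground states with fixed frequency: Auxiliary lemmas}\label{sec 2}
We first express $\gamma_\omega$ through the quotient $R_\omega$, in a way that covers the energy-critical case.

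\begin{lemma}[Equivalent formulation]\label{lem quot}
We have $\sigma_\omega=\inf J_\omega$ and $\gamma_\omega=\frac\alpha{2p}\sigma_\omega^{p/\alpha}$. Every $u\in\cM_\omega$ minimizes $\gamma_\omega$ and satisfies
\begin{align}\label{poho}
X=\theta P,\qquad Y+\omega M=(1-\theta)P.
\end{align}
If $(u_k)_k$ is a minimizing sequence of $\gamma_\omega$, then for suitable $t_k>0$ the functions $w_k=|u_k^{t_k}|$ satisfy $R_\omega(w_k)\to\sigma_\omega$ and $P(w_k)\to\sigma_\omega^{p/\alpha}$. In particular, $\omega\in A_c$ if and only if $\cM_\omega$ contains a function of mass $c$.
\end{lemma}

\begin{proof}
The function $t\mapsto R_\omega(u^t)=t^{-2\theta}(t^2X+Y+\omega M)P^{-2/p}$ has minimum $J_\omega(u)$, attained only at
\[t^2=\tau:=\frac{\theta(Y+\omega M)}{(1-\theta)X}.\]
Hence $\sigma_\omega=\inf J_\omega$. If $K(u)=0$, then $J_\omega^{p/\alpha}=P\tau^\beta$ and
\begin{align}\label{SJ}
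S_\omega(u)=\frac\alpha{2p}P(\beta\tau+1-\beta)=\frac\alpha{2p}J_\omega(u)^{p/\alpha}\,\frac{\beta\tau+1-\beta}{\tau^\beta}.
\end{align}
The last fraction is at least $1$. Any $u\neq0$ can be dilated and multiplied by a constant so that $\tau=1$ and $K=0$, without changing $J_\omega$. This proves the formula for $\gamma_\omega$. For $u\in\cM_\omega$ we have $\tau=1$ and $X+Y+\omega M=P$, which gives \eqref{poho} and $S_\omega(u)=\gamma_\omega$.

For a minimizing sequence take $t_k^2=\tau_k$. Then $R_\omega(w_k)\leq J_\omega(u_k)\to\sigma_\omega$ and $P(w_k)=\tau_k^{\alpha d/4-\beta}J_\omega(u_k)^{p/\alpha}$. The exponent of $\tau_k$ vanishes if $\alpha=2_*$. Otherwise $\beta<1$, and \eqref{SJ} forces $\tau_k\to1$.
\end{proof}

By the equality case of the diamagnetic inequality, every minimizer of $\gamma_\omega$ is thus an element of $\cM_\omega$, up to a constant phase and, if $\alpha=2_*$, a dilation $u\mapsto u^t$. As an infimum of affine functions, $\gamma$ is concave, and
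\begin{align}\label{subdiff}
2\gamma'_+(\omega)\leq M(u)\leq2\gamma'_-(\omega)\qquad\text{for }u\in\cM_\omega.
\end{align}
Testing with functions of $x$, and with $\phi(\sqrt\omega z)$ for a bump function $\phi$, we find that $\gamma_\omega\leq(2\pi)^m\widehat\gamma_\omega$ for all $\omega$ and that $\gamma_\omega\lesssim\omega^{\beta-m/2}=o(\omega)$ as $\omega\to\infty$.

If $\alpha=2^*$, concentrating test functions show that $\sigma_\omega\leq\cS$. In the other direction,
\begin{align}\label{ims}
\cS\|u\|_p^2\leq\|\nabla u\|_2^2+\frac12\sum_{j=1}^m\int(1-\cos y_j)|u|^2.
\end{align}
To see this, put $\vartheta(t)=\frac12(t-\sin t)$. Let $\chi$ run through the $2^m$ products whose $j$-th factor is $|\cos\vartheta(y_j)|$ or $|\sin\vartheta(y_j)|$. Each $\chi u$ vanishes on the boundary of a period cell, so the Euclidean Sobolev inequality applies to it. Moreover $\sum\chi^2=1$ and $\sum|\nabla\chi|^2\leq\frac12\sum_j(1-\cos y_j)$. Now \eqref{ims} follows from $\|u\|_p^2\leq\sum\|\chi u\|_p^2$.

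For $\alpha=2^*$ we may therefore define $\od:=\min\{\omega:\sigma_\omega=\cS\}\in[\oc,m]$. Since $R_\omega(u)$ is strictly increasing in $\omega$, we have $\cM_\omega=\varnothing$ for $\omega>\od$. For $\alpha<2^*$ we set $\od:=\infty$.

\begin{lemma}[Compactness]\label{lem comp}
Let $\omega_k\to\omega>0$, and let $u_k\geq0$ satisfy $R_{\omega_k}(u_k)\to\sigma_\omega$ and $P(u_k)\to\sigma_\omega^{p/\alpha}$. Then either a subsequence converges in $H^1$, after translations, to an element of $\cM_\omega$, or else $\alpha=2^*$, $\omega\geq\od$ and $M(u_k)\to0$. In particular $\cM_\omega\neq\varnothing$ for $\omega<\od$.
\end{lemma}

\begin{proof}
Suppose that a translated subsequence has a weak limit $u\neq0$, and let $\lambda=P(u)/\lim P(u_k)$. The Brezis-Lieb lemma gives $1\geq\lambda^{2/p}+(1-\lambda)^{2/p}$. Hence $\lambda=1$, $u\in\cM_\omega$, and the convergence is strong.

Otherwise Lions' vanishing lemma (see \cite{TTV} for waveguides) gives $\|u_k\|_q\to0$ for $2<q<2+2^*$. Hence $\alpha=2^*$. For $v_k=(u_k-1)_+$ we have $\|v_k\|_2^2+\|u_k-v_k\|_p^p\leq2\|u_k\|_q^q\to0$. Applying \eqref{ims} to $v_k$, we get
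\[\cS P(u_k)^{2/p}\leq\|\nabla u_k\|_2^2+o(1)=\sigma_\omega P(u_k)^{2/p}-\omega M(u_k)+o(1).\]
Since $\sigma_\omega\leq\cS$, this is the second alternative.
\end{proof}

For $\alpha<2^*$ the next lemma is contained in \cite{BW,LuoLF}.

\begin{lemma}[Small frequencies]\label{lem small}
For all small $\omega$ we have $\gamma_\omega=(2\pi)^m\widehat\gamma_\omega$. Consequently $2\gamma'(0+)=\bar c$.
\end{lemma}

\begin{proof}
Let $u\in\cM_\omega$ and $w=\pt_{y_j}u$. Since $w$ has mean zero in $y_j$, we have $\|w\|_p^2\leq C\|\nabla w\|_2^2$ with $C$ independent of $\omega$. The differentiated equation and H\"older's inequality give $\|\nabla w\|_2^2\leq(p-1)\sigma_\omega\|w\|_p^2$. As $\sigma_\omega\to0$ for $\omega\to0$, we conclude that $w=0$.
\end{proof}

To $u\in\cM_\omega$ we associate an expectation and a Dirichlet form,
\[\la f\ra:=\frac1{P(u)}\int u^pf,\qquad\cE(f,g):=\frac1{P(u)}\int u^2\,\nabla f\cdot\nabla g.\]

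\begin{lemma}[Second variation]\label{lem poinc}
If $f$ is real and locally Lipschitz with $\la f^2\ra<\infty$, then $\alpha(\la f^2\ra-\la f\ra^2)\leq\cE(f,f)$.
\end{lemma}

\begin{proof}
By truncation we may assume that $f$ is bounded, and also that $\cE(f,f)<\infty$. In view of \eqref{nls}, the inequality $R_\omega(ug)\geq\sigma_\omega$ reads $\la g^2\ra+\cE(g,g)\geq\la|g|^p\ra^{2/p}$. Take $g=1+t(f-\la f\ra)$ and compare the terms of order $t^2$.
\end{proof}

We may translate $u$ so that $\la x\ra=0$ and $\la e^{iy_j}\ra\geq0$. Taking $f=x_i$, $\cos y_j$ and $\sin y_j$, we then obtain
\begin{align}\label{moments}
\la x_i^2\ra\leq\frac{M(u)}{\alpha P(u)},\qquad\la1-\cos y_j\ra\leq\frac{M(u)}{\alpha P(u)}.
\end{align}

\section{The exceptional masses: Proof of Theorem \ref{thm main} and Corollary \ref{cor}}\label{sec 3}

\subsection{Exclusion of concentration}
We show that the second alternative of Lemma \ref{lem comp} never occurs for ground states. For $m=1$ and $d\geq3$ a proof by blow-up analysis is given in \cite[Sec.~4]{BW}. Our argument follows the idea of $L^2$-concentration from \cite{DD}. For $n=3$ it uses the regular part of the Green function, as in \cite{Druet}.

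\begin{lemma}\label{lem noconc}
Let $\alpha=2^*$, $\omega_k\to\od$ and $u_k\in\cM_{\omega_k}$. Then $\liminf M(u_k)>0$. In particular $\cM_{\od}\neq\varnothing$.
\end{lemma}

\begin{proof}
Write $\omega=\od$. Suppose that $\varepsilon_k:=\|u_k\|_2\to0$, and put $w_k=u_k/\varepsilon_k$. By \eqref{moments}, after translations, $\int_{\Omega\setminus B_\delta}u_k^p\to0$ for every ball $B_\delta$ around the origin. If $\eta:\Omega\to[0,1]$ is Lipschitz and vanishes near the origin, then
\[\|\nabla(\eta u_k)\|_2^2+\omega_k\|\eta u_k\|_2^2=\int\eta^2u_k^p+\int|\nabla\eta|^2u_k^2\leq o(1)\|\eta u_k\|_{H^1}^2+\varepsilon_k^2\|\nabla\eta\|_\infty^2.\]
Thus $\limsup\|\eta w_k\|_{H^1}\leq C\|\nabla\eta\|_\infty$ with $C$ independent of $\eta$. This gives $\int_{\Omega\setminus B_\delta}u_k^p=O(\varepsilon_k^p)$. With $\eta=\eta_0(x/R)$ it also gives tightness of $w_k^2$ at infinity. Along a subsequence, $w_k\to w$ in $L^2(\Omega\setminus B_\delta)$ for every $\delta$, where $\|w\|_2\leq1$ and $(-\Delta+\omega)w=0$ away from the origin. A distribution in $H^{-2}$ supported at a point vanishes if $n\geq4$, and is a multiple of the Dirac mass if $n=3$. Hence either $w=0$, or $n=3$ and $w$ is a positive multiple of the Green function $G$ of $-\Delta+\omega$ on $\Omega$.

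Extend $u_k$ periodically to $\R^n$. Call $\chi$ \textit{admissible} if it is Lipschitz with compact support in $\R^n$, equals $1$ near the origin, and vanishes near the other points of $\{0\}\times2\pi\Z^m$. The Euclidean Sobolev inequality for $\chi u_k$ yields
\[\cS\big(P(u_k)+O(\varepsilon_k^p)\big)^{2/p}\leq P(u_k)+O(\varepsilon_k^p)+\varepsilon_k^2\int_{\R^n}(|\nabla\chi|^2-\omega_k\chi^2)w_k^2.\]
Since $P(u_k)\leq\cS P(u_k)^{2/p}$ and $p>2$, we obtain in the limit
\begin{align}\label{limit}
\int_{\R^n}(|\nabla\chi|^2-\omega\chi^2)w^2\geq\omega(1-\|w\|_2^2)\geq0.
\end{align}
This excludes $w=0$.

It remains to treat $n=3$. With $L=2\pi\sqrt\omega$, the method of images gives
\[4\pi G(z)=\frac1{|z|}+\mathfrak r+b(z),\qquad2\pi\mathfrak r=-L+\sum_{l\in\Z^m\setminus\{0\}}\frac{e^{-L|l|}}{|l|},\]
where $b$ is Lipschitz near the origin and $b(0)=0$. We claim that $\mathfrak r<0$. Recall that $\omega\geq\oc$ and $\frac13\cS^{3/2}=\frac{\sqrt3}4\pi^2$.
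\begin{itemize}
\item If $(d,m)=(1,2)$, then $\widehat\gamma_1=\frac{\sqrt3}4\pi$. So $\oc=1/(4\pi)$ and $L\geq\sqrt\pi$. There are $8j$ lattice points with $|l|_\infty=j$, so the sum is at most $8/(e^L-1)<1.7<L$.
\item If $(d,m)=(2,1)$, the test function $e^{-|x|}$ gives $\widehat\gamma_1\leq\frac{3\sqrt3}4\pi$. So $L\geq\pi/3>1$, and the sum equals $-2\log(1-e^{-L})<0.92<L$.
\end{itemize}
Now let $\varphi$ be a cut-off equal to $1$ on $B_1$ and supported in $B_2$. Define $\psi=G$ on $B_\delta$ and
\[4\pi\psi(z)=\frac{1+\mathfrak r\delta}{|z|}+\varphi(z/\delta)b(z)\qquad\text{for }|z|\geq\delta.\]
Then
\[\int_{|z|>\delta}|\nabla\psi|^2=\frac{\delta^{-1}+2\mathfrak r}{4\pi}+O(\delta),\qquad\int_{|z|=\delta}G\,\pt_rG=-\frac{\delta^{-1}+\mathfrak r}{4\pi}+O(\delta).\]
Fix $\delta$ so small that the sum of these two quantities is negative. Points have zero capacity. Therefore $\psi$ can be approximated in the Dirichlet norm of $\R^3\setminus B_\delta$ by functions $\chi G$, with $\chi$ admissible and $\chi=1$ on $B_\delta$. For a close approximation, integration by parts gives
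\[\int_{\R^3}(|\nabla\chi|^2-\omega\chi^2)G^2\leq\int_{|z|>\delta}|\nabla(\chi G)|^2+\int_{|z|=\delta}G\,\pt_rG<0,\]
contrary to \eqref{limit}. The last assertion follows from Lemma \ref{lem comp} on letting $\omega_k\nearrow\od$.
\end{proof}

\subsection{Analytic structure of the set of ground states}
We use the following facts on globally subanalytic sets, see \cite{vdDM}. This class contains the images of compact semianalytic sets under analytic maps. It is closed under products, Boolean operations and projections. Its members in $\R$ are finite unions of points and intervals. A function of one variable whose graph belongs to it is $C^1$ outside a finite set. For an earlier use of real analyticity for positive solutions on strips, see Dancer \cite{Dancer}.

\begin{lemma}\label{lem sub}
For every compact interval $\Lambda\subset(0,\infty)$ with $\max\Lambda\leq\od$, the set
\[\mathcal D:=\{(\omega,\gamma_\omega,M(u)):\omega\in\Lambda,\ u\in\cM_\omega\}\]
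is compact and globally subanalytic.
\end{lemma}

\begin{proof}
\textit{Step 1: An analytic Fredholm equation.} Write $u(x,y)=\omega^{1/\alpha}U(\sqrt\omega x,y)$ and $U=fQ$. Then \eqref{nls} becomes $f=\cK_\omega f^{p-1}$, where
\[\cK_\omega h:=Q^{-1}T_\omega(Q^{p-1}h),\qquad T_\omega:=(1-\Delta_x-\omega^{-1}\Delta_y)^{-1}=\int_0^\infty e^{-t}e^{t\Delta_x}e^{t\omega^{-1}\Delta_y}\,dt.\]
For complex $\omega$ with $\operatorname{Re}\omega>0$, the kernel of $e^{t\omega^{-1}\Delta_y}$ has $L^1$-norm at most $(|\omega|/\operatorname{Re}\omega)^{m/2}$. Since $(1-\Delta_x)^{-1}Q^{p-1}=Q$, the same number bounds the norm of $\cK_\omega$ on the space $C_b(\Omega)$ of bounded continuous functions. For fixed $h$ and $z$, the value $\cK_\omega h(z)$ is holomorphic in $\omega$. By Cauchy's estimates, $\omega\mapsto\cK_\omega$ is holomorphic in operator norm.

The function $Q$ is comparable to $(1+|x|)^{-(d-1)/2}e^{-|x|}$, and so is the kernel of $(1-\Delta_x)^{-1}$ for $|x|\geq1$. Hence
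\begin{align}\label{bessel}
(1-\Delta_x)^{-1}e^{-q|x|}\lesssim Q\qquad\text{for }q>1.
\end{align}
Fix $q\in(1,p-1)$ and $\omega>0$. Let $\eta_R(x)$ be a cut-off equal to $1$ for $|x|\leq R$ and to $0$ for $|x|\geq2R$. By \eqref{bessel}, $\cK_\omega\eta_R\to\cK_\omega$ in norm. As $Q$ is a supersolution, the maximum principle shows that $|\cK_\omega(\eta_Rh)|$ attains its supremum in $\{|x|\leq2R\}$. Interior estimates and the Arzel\`a-Ascoli theorem then show that $\cK_\omega\eta_R$ is compact. So $\cK_\omega$ is compact.

On the open set $\mathcal U=\{f\in C_b(\Omega):\inf f>0\}$, every real power $f\mapsto f^r$ is analytic. Thus $F(\omega,f):=f-\cK_\omega f^{p-1}$ is analytic on $(0,\infty)\times\mathcal U$, and $\pt_fF$ is Fredholm. The zeros of $F$ give positive $H^1$-solutions $u$ of \eqref{nls}. The quantities $P(u)$ and $M(u)$ are analytic in $(\omega,f)$.

\textit{Step 2: Compactness.} Let $\mathcal Z$ be the set of pairs $(\omega,f)$ for which $\omega\in\Lambda$, $u\in\cM_\omega$ and $u(0)=\max u$. We show that $\mathcal Z$ is a compact subset of $\Lambda\times\mathcal U$. Take a sequence in $\mathcal Z$ with $\omega_k\to\omega$. By Lemmas \ref{lem comp} and \ref{lem noconc}, translates of $u_k$ converge in $H^1$ along a subsequence to an element of $\cM_\omega$. Since the convergence is strong, the Brezis-Kato iteration gives a uniform $C^1$-bound, also when $\alpha=2^*$. So the convergence is uniform. The normalization of the maximum forces the translations to be bounded, and we may drop them.

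Thus $U_k\to U$ uniformly, and the $U_k$ are uniformly small at infinity. Comparison gives $U_k\lesssim e^{-r|x|}$ for each $r<1$, uniformly in $k$. Taking $r(p-1)>q$, we see that $e^{q|x|}U_k^{p-1}$ is bounded and converges uniformly to $e^{q|x|}U^{p-1}$. By \eqref{bessel}, $f_k$ and $f$ are bounded, and
\[f_k-f=Q^{-1}T_{\omega_k}(U_k^{p-1}-U^{p-1})+(\cK_{\omega_k}-\cK_\omega)f^{p-1}\to0\quad\text{in }C_b(\Omega).\]
Finally $U\geq(1-\Delta_x)^{-1}(\min_yU)^{p-1}\gtrsim Q$, so $f\in\mathcal U$.

\textit{Step 3: Reduction to finite dimensions.} We apply the analytic Lyapunov-Schmidt reduction at each point of $\mathcal Z$. It represents a neighborhood of that point in $F^{-1}(0)$ as the analytic image of the intersection of a closed Euclidean ball with an analytic set. Finitely many of these neighborhoods cover $\mathcal Z$. The corresponding triples $(\omega,\frac\alpha{2p}P(u),M(u))$ with $\omega\in\Lambda$ form a globally subanalytic set $\mathcal D'\supset\mathcal D$.

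Every positive $H^1$-solution satisfies $\frac\alpha{2p}P(u)\geq\gamma_\omega$, with equality exactly on $\cM_\omega$. Also $\cM_\omega\neq\varnothing$ for $\omega\in\Lambda$. So $\mathcal D$ consists of the points of $\mathcal D'$ whose second coordinate is minimal for the given first coordinate. It is therefore globally subanalytic. It is compact because it is a continuous image of $\mathcal Z$.
\end{proof}

\subsection{The identity and its failure}
We can now prove our first main result.

\begin{proof}[Proof of Theorem \ref{thm main}]
For $\omega\leq\od$ let $\mathcal C_\omega:=\{M(u):u\in\cM_\omega\}$. By Lemma \ref{lem sub}, this is a compact subset of $(0,\infty)$ with finitely many components. At points of differentiability, \eqref{subdiff} gives $\mathcal C_\omega=\{2\gamma'(\omega)\}$. Approaching $\omega$ from either side by such points and using the compactness of $\mathcal D$, we obtain
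\begin{align}\label{ends}
2\gamma'_-(\omega)\in\mathcal C_\omega\quad(\omega\leq\od),\qquad2\gamma'_+(\omega)\in\mathcal C_\omega\quad(\omega<\od).
\end{align}

(i) By Lemma \ref{lem small}, $\gamma$ is smooth near $0$. By Lemma \ref{lem sub}, it has finitely many corners in each interval $\Lambda$. If $\alpha=2^*$, it is constant on $[\od,\infty)$.

If $\alpha<2^*$, then $m=1$ and we use \cite[Thm.~1.1 (2)]{BW}. It states that for large $\omega$ the positive least energy solution of \eqref{nls} on $\R^d\times(0,\pi)$ with Neumann conditions is unique up to the symmetries of the strip. The symmetric decreasing rearrangement in $y$ of any $u\in\cM_\omega$ belongs to $\cM_\omega$ and has the same mass. It restricts to such a solution, because competitors on the strip can be reflected. Hence $\mathcal C_\omega$ is a point for large $\omega$, and $\gamma$ is differentiable there by \eqref{ends}. In all cases the set $\Sigma$ of corners is finite, and by concavity $\gamma$ is $C^1$ elsewhere.

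Since $2\gamma'(0+)=\bar c$ and $\gamma_\omega=o(\omega)$ at infinity, each $c\in(0,\bar c)$ lies in $[2\gamma'_+(\omega),2\gamma'_-(\omega)]$ for some $\omega\leq\od$. This $\omega$ maximizes $\gamma_\omega-\frac12c\omega$. It is the only such frequency if $c$ is an interior point of the interval. By \eqref{subdiff} and \eqref{ends},
\begin{align}\label{G}
\cG=\bigcup_{\omega\in\Sigma}\big(2\gamma'_+(\omega),2\gamma'_-(\omega)\big)\setminus\mathcal C_\omega,
\end{align}
which is a finite union of open intervals.

(ii) By definition, $m_c\geq\gamma_\omega-\frac12c\omega$ for all $\omega$, with equality if $\omega\in A_c$. Conversely, suppose that equality holds. Then a minimizing sequence of $m_c$ is also minimizing for $\gamma_\omega$. As its mass is fixed, Lemmas \ref{lem quot} and \ref{lem comp} give $\omega\in A_c$.

It remains to show that $A_c$ cannot contain two frequencies $\omega\neq\omega'$. If it did, a function $u\in\cM_\omega$ of mass $c$ would also minimize $\gamma_{\omega'}$, with $\tau\neq1$ in \eqref{SJ}. This forces $\alpha=2_*$ and $u^{\sqrt\tau}\in\cM_{\omega'}$. Comparing the two equations gives $(\tau-1)\Delta_yu=(\tau\omega-\omega')u$. Since $u>0$, it follows that $\nabla_yu=0$. Then $c=\bar c$, a contradiction.

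(iii) If $\alpha<2^*$, then $\gamma'_+>0$ everywhere by \eqref{ends}. So \eqref{G} shows that $\cG$ stays away from $0$. Now let $d=m=1$ and $\alpha=4$. For $\omega\leq4/(p^2-4)=\frac18$, all positive $H^1$-solutions of \eqref{nls} are independent of $y$ \cite{DEL}. For $\omega>\frac18$ the $y$-independent solutions are not minimizers \cite{FS,DEL}. By \eqref{ends}, every $\omega\in\Sigma$ therefore exceeds $\frac18$, and so $2\gamma'_-(\omega)\leq2\gamma_\omega/\omega<\bar c$. As $\Sigma$ is finite, $\cG$ stays away from $\bar c$.

(iv) By \eqref{subdiff} and concavity, every ground state has mass at least $\min\mathcal C_{\od}>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\alpha_k\nearrow2^*$. A superscript $k$ will refer to the power $\alpha_k$, and unmarked quantities to $2^*$. Suppose that $u_k\in\cM^k_{\omega_k}$ has mass $c$. Interpolation between $L^2$ and $L^p$ gives
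\[R^k_\omega(u)\geq\omega^{\epsilon_k}R_\omega(u)^{1-\epsilon_k}\qquad\text{with }\epsilon_k\to0.\]
Also $R_\omega^k(u)\to R_\omega(u)$ for fixed $u$. Hence $\gamma^k\to\gamma$ pointwise, and by concavity locally uniformly. Now $\omega_k$ maximizes the concave function $\gamma^k_\omega-\frac12c\omega$. The limit function increases strictly near $0$ and decreases strictly near $\infty$. So $\omega_k\to\omega\in(0,\infty)$ along a subsequence. The displayed inequality gives $R_{\omega_k}(u_k)\to\sigma_\omega$. Moreover $\|\nabla u_k\|_2^2+\omega_kc\to\sigma_\omega^{p/\alpha}$, whence $P(u_k)\to\sigma_\omega^{p/\alpha}$. By Lemma \ref{lem comp}, $\cM_\omega$ contains a function of mass $c$. Thus $c$ is not exceptional for $2^*$.
\end{proof}

\section{The energy-critical ground states: Proof of Theorem \ref{thm crit}}\label{sec 4}
In this section $\alpha=2^*$. By \eqref{def oc} and the argument of Lemma \ref{lem quot} on $\R^d$,
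\begin{align}\label{gn}
\min\{J_\omega(w):w\neq0,\ \nabla_yw=0\}=(\omega/\oc)^{1-\theta}\cS.
\end{align}
The main task is to show that the elements of $\cM_{\oc}$ do not depend on $y$.

\subsection{The quintic equation on $\R\times\T^2$}
Here we symmetrize onto a round cylinder. Isoperimetric comparison of this kind is a familiar source of lower bounds for Sobolev and Yamabe constants, see \cite{Ilias,PR}.

\begin{lemma}\label{lem quintic}
If $(d,m)=(1,2)$, then every $u\in\cM_{\oc}$ is independent of $y$.
\end{lemma}

\begin{proof}
Let $\mathbb S$ be the round sphere of area $4\pi^2$. The cylinder $\R\times\mathbb S$ is conformal to $\R^3\setminus\{0\}$ and has scalar curvature $2/\pi=8\oc$. The Sobolev inequality on $\R^3$ therefore becomes
\begin{align}\label{cyl}
\cS\|v\|_6^2\leq\|\nabla v\|_2^2+\oc\|v\|_2^2,\qquad v\in H^1(\R\times\mathbb S).
\end{align}
A smooth subset of $\T^2$ with area $A\in(0,4\pi^2)$ has perimeter at least
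\[\min\big\{\sqrt{4\pi A},\ \sqrt{4\pi(4\pi^2-A)},\ 4\pi\big\},\]
see \cite{HHM}. Since $\pi<4$, this is strictly larger than $\sqrt{A(4\pi^2-A)/\pi}$, the perimeter of a cap of area $A$ in $\mathbb S$.

For each $x$, let $v(x,\cdot)$ be the symmetric decreasing rearrangement of $u(x,\cdot)$ on $\mathbb S$ about a fixed pole. Then $v$ has the same Lebesgue norms as $u$. As rearrangement contracts $L^2$-distances, $\|\pt_xv\|_2\leq\|\pt_xu\|_2$. By the coarea formula and the strict comparison of perimeters, the Dirichlet integral of $v(x,\cdot)$ is strictly smaller than that of $u(x,\cdot)$ whenever $u(x,\cdot)$ is not constant. If $\nabla_yu\neq0$, then \eqref{cyl} gives $\sigma_{\oc}=R_{\oc}(u)>\cS$, which is impossible.
\end{proof}

\subsection{An entropy inequality on the torus}
For a probability density $\rho$ with respect to the normalized measure on $\T^m$, put
\[H(\rho):=\int\rho\log\rho,\qquad I(\rho):=4\int|\nabla\sqrt\rho|^2,\qquad a:=\frac e{2\pi}<1.\]
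Let $\ell(\lambda):=\sup_\rho\big(H(\rho)-\frac{I(\rho)}{2\lambda}\big)$, the supremum being taken over densities on the circle. By the subadditivity of entropy on product spaces,
\begin{align}\label{lsi}
H(\rho)\leq\frac{I(\rho)}{2\lambda}+m\,\ell(\lambda)\qquad\text{on }\T^m.
\end{align}
The sharp logarithmic Sobolev inequality on the circle \cite{Weissler} says that $\ell(\lambda)=0$ for $\lambda\leq1$. The next lemma gives $e^{2H}\leq1+I/a$ on $\T$, a periodic version of Stam's inequality \cite{Stam}.

\begin{lemma}\label{lem stam}
For every $\lambda>a$ we have $\ell(\lambda)<\frac12\big(\log\frac\lambda a-1+\frac a\lambda\big)$.
\end{lemma}

\begin{proof}
Let $g(\lambda)$ be the left side minus the right side. Then $g<0$ on $(a,1]$. If $\rho$ vanishes at some point, the logarithmic Sobolev inequality on $\R$ gives
\[H(\rho)\leq\frac{I(\rho)}{2\lambda}+\frac12\Big(\log\frac\lambda a-1\Big).\]
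A general density splits into two such pieces, $\rho=\rho\cos^2\frac y2+\rho\sin^2\frac y2=t\rho_1+(1-t)\rho_2$. Here $tI(\rho_1)+(1-t)I(\rho_2)=I(\rho)+1$. By the convexity of $H$ we get $g(\lambda)\leq\frac1{2\lambda}$. Also $g$ is continuous, since $\ell$ is finite and convex in $1/\lambda$.

Suppose that $g\geq0$ somewhere. Then $g$ attains its maximum over $(a,\infty)$ at some $\lambda$, and $\ell(\lambda)>0$. The supremum $\ell(\lambda)$ is attained by a smooth positive density $\rho$ \cite{Rothaus}, which cannot be constant. Optimizing in $\lambda$ shows that $\lambda=I+a$, where $I=I(\rho)>0$. It also shows that $\rho$ maximizes $H-\frac12\log(I+a)$ among nonconstant densities.

In this proof $\la\cdot\ra$ denotes integration against $\rho$. Let $v=\rho'/\rho$, and consider the variations $\rho(1+tf)$ with $\la f\ra=0$. The first and second order conditions are
\begin{gather}
2v'+v^2+2\lambda\log\rho=\mathrm{const},\label{el}\\
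\lambda^{-1}\la f'^2\ra-\la f^2\ra\geq2\la f\log\rho\ra^2.\label{sv}
\end{gather}
By \eqref{el}, $v''+vv'+\lambda v=0$, that is, $(\rho v')'=-\lambda\rho v$. With $A=\la v^4\ra$, integration by parts gives
\[\la v'\ra=-I,\qquad\la v'^2\ra=\lambda I,\qquad\la v^2v'\ra=-\frac A3,\qquad\la v^2v'^2\ra=\frac{\lambda A}3.\]
Take first $f=v'+v^2=\rho''/\rho$. Then $f'=v(v'-\lambda)$ and $\la f\log\rho\ra=-I$. So \eqref{sv} reads $\frac23A\geq2I^2$. Take next $f=v'+I$. Then $f'=-v(v'+\lambda)$, and \eqref{sv} reads
\[I^2-\frac A3\geq2\la f\log\rho\ra^2.\]
Hence $A=3I^2$, and $\la f\log\rho\ra=0$ for this second choice. But by \eqref{el},
\[-2\lambda\la f\log\rho\ra=\la f(2v'+v^2)\ra=2(\lambda I-I^2)-\frac A3+I^2=2aI>0,\]
a contradiction.
\end{proof}

\subsection{High dimensions}
We need two more auxiliary estimates.

\begin{lemma}\label{lem oc}
We have $\oc<ma/4$ and $\liminf_{d\to\infty}\oc\geq m/(8\pi)$.
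\end{lemma}

\begin{proof}
After optimizing over dilations in $x$, the Sobolev inequality on $\R^n$ reads
\[\cS\|F\|_p^2\leq\big(\|\nabla_xF\|_2^2/\theta\big)^\theta\big(\|\nabla_yF\|_2^2/(1-\theta)\big)^{1-\theta}.\]
Insert $F=w(x)e^{-|y|^2/2}$, where $w$ is optimal in \eqref{gn}. This gives $(8\pi^2\oc/m)^{m/n}\leq\pi^{m/n}(p/2)^{m/p}$. Hence
\[\frac{8\pi\oc}m\leq\Big(1+\frac2{n-2}\Big)^{\frac{n-2}2}<e.\]
For the lower bound take $w=(1+|x|^2)^{-(n-2)/2}$. With norms on $\R^d$ and $B:=\|w\|_p^p=\pi^{d/2}\Gamma(\frac{n+m}2)/\Gamma(n)$,
\[\|\nabla w\|_2^2=\frac{d(n-2)^2}{n+m-2}B\leq\theta n(n-2)B,\qquad\|w\|_2^2=(4+o(1))B.\]
Recall that $\cS=n(n-2)B_0^{2/n}$ with $B_0=\pi^{n/2}\Gamma(\frac n2)/\Gamma(n)$. So $J_{\oc}(w)\geq\cS$ yields
\[\frac{(4+o(1))\oc}{m(n-2)}\geq\frac{(B_0/B)^{2/m}}{4\pi^2}=\frac{1+o(1)}{2\pi n}.\qedhere\]
\end{proof}

\begin{lemma}\label{lem moments}
Let $\alpha<1$ and $u\in\cM_\omega$. Put $h:=(P/M)^{1/2}u^{-\alpha/2}$, $\xi_j:=\pt_{y_j}\log u$ and $\delta:=\frac\alpha{4(1-\alpha)}$. Then
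\[\la(h-1)^2\ra\leq2\delta,\qquad\la\xi_j^4\ra\leq3\la\xi_j^2\ra^2.\]
If $6\delta<1$, then $\sum_j\la\xi_j^2\ra\leq(1-\sqrt{6\delta})^{-2}\,Y/M$.
\end{lemma}

\begin{proof}
Note that $\la h^2f\ra=M^{-1}\int u^2f$. In particular $\la h^2\ra=1$. Testing \eqref{nls} with $u^{1-\alpha}$ gives $(1-\alpha)\int u^{-\alpha}|\nabla u|^2\leq M$, so $\cE(h,h)\leq\alpha\delta$. By Lemma \ref{lem poinc}, $1-\la h\ra\leq1-\la h\ra^2\leq\delta$. This is the first bound.

Next, write $\xi=\xi_j$ and $\zeta=\pt^2_{y_j}u/u$, so that $\pt_{y_j}\xi=\zeta-\xi^2$. Let $q(f,g)=\cE(f,g)-\alpha\la fg\ra$. Differentiating \eqref{nls} once and twice, we get
\[q(\xi,g)=0,\qquad q(\zeta,g)=\alpha(\alpha+1)\la\xi^2g\ra\]
for bounded Lipschitz $g$. With $A=\la\xi^4\ra$, integration by parts gives $\la\pt_{y_j}\xi\ra=-p\la\xi^2\ra$ and $\la\xi^2\pt_{y_j}\xi\ra=-\frac p3A$. Also $\cE(\xi^2,\xi^2)=\frac43\cE(\xi,\xi^3)=\frac43\alpha A$. Therefore
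\[q(\zeta,\zeta)=\frac{\alpha(1-\alpha^2)}3A,\qquad q(\zeta,\xi^2)=\alpha(\alpha+1)A,\qquad q(\xi^2,\xi^2)=\frac\alpha3A.\]
Lemma \ref{lem poinc} with $f=\zeta-\xi^2$ now gives $(\alpha^2+6\alpha+4)A\leq3(\alpha+2)^2\la\xi^2\ra^2$. This implies the second bound. Finally, by the Cauchy-Schwarz inequality and the first two bounds,
\[\la\xi^2\ra^{1/2}\la h^2\xi^2\ra^{1/2}\geq\la h\xi^2\ra\geq(1-\sqrt{6\delta})\la\xi^2\ra.\]
Since $\sum_j\la h^2\xi_j^2\ra=Y/M$, the last claim follows.
\end{proof}

\begin{lemma}\label{lem high}
If $d$ is sufficiently large, then every $u\in\cM_{\oc}$ is independent of $y$.
\end{lemma}

\begin{proof}
Fix $m$. Suppose that along a sequence $d\to\infty$ there are $u\in\cM_{\oc}$ with $s:=Y/M>0$. Along this sequence $\alpha\to0$ and $\delta\to0$.

We first show that $s$ is bounded. By \eqref{poho}, $\alpha P/M=\frac{\alpha n}m(s+\oc)\geq2s$. Translate $u$ so that \eqref{moments} holds. From $R_{\oc}(u)\leq\cS$, \eqref{ims} and Lemma \ref{lem moments} we obtain
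\[\oc\leq\frac12\sum_j\la h^2(1-\cos y_j)\ra\leq\frac m{4s}+o(1).\]
By Lemma \ref{lem oc} we may therefore assume that $s\to s_0\in[0,\infty)$.

For fixed $y$, regard the slice $u(\cdot,y)$ as a function on $\Omega$ which is constant on the torus. Its values of $P$, $X$ and $M$ are $P\rho(y)$, $X\rho_1(y)$ and $M\rho_2(y)$, where $\rho,\rho_1,\rho_2$ are probability densities on $\T^m$. Apply \eqref{gn} to the slice, and use \eqref{poho} together with $P^{1-2/p}=\sigma_{\oc}\leq\cS$. This gives
\[\rho^{2/p}\leq\rho_1^\theta\rho_2^{1-\theta}(1+s/\oc)^{-(1-\theta)}.\]
We take logarithms and integrate against $\rho$. Here $\int\rho\log\rho_i\leq H(\rho)$, $1-\frac2p=\frac2n$ and $1-\theta=\frac mn$. With Lemma \ref{lem oc}, we arrive at
\begin{align}\label{Hlow}
H(\rho)\geq\frac m2\log\Big(1+\frac s{\oc}\Big)\geq\frac m2\log\Big(1+\frac{4s}{ma}\Big).
\end{align}
On the other hand, the Cauchy-Schwarz inequality in $x$ and Lemma \ref{lem moments} give
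\[I(\rho)\leq p^2\sum_j\la\xi_j^2\ra\leq(4+o(1))s.\]
If $s_0=0$, then \eqref{lsi} with $\lambda=1$ gives $H(\rho)\leq(2+o(1))s$. This contradicts \eqref{Hlow}, because $a<1$. If $s_0>0$, take $\lambda=a+4s_0/m$. Then \eqref{lsi} and Lemma \ref{lem stam} give
\[\limsup H(\rho)\leq\frac m2\Big(1-\frac a\lambda\Big)+m\,\ell(\lambda)<\frac m2\log\frac\lambda a,\]
which again contradicts \eqref{Hlow}.
\end{proof}

It remains to pass from $\oc$ to the other frequencies.

\begin{proof}[Proof of Theorem \ref{thm crit}]
If $\sigma_{\oc}<\cS$, then $\cM_{\oc}$ is nonempty by Lemma \ref{lem comp}. Its elements are independent of $y$ by Lemma \ref{lem quintic} or Lemma \ref{lem high}, and this contradicts \eqref{gn}. Hence $\sigma_{\oc}=\cS$ and $\od=\oc$. For $\omega>\oc$ we thus have $\gamma_\omega=\frac1n\cS^{n/2}$, and there is no minimizer. For $\omega<\oc$ and $u\neq0$,
\[J_\omega(u)\geq(\omega/\oc)^{1-\theta}J_{\oc}(u)\geq(\omega/\oc)^{1-\theta}\cS,\]
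and the first inequality is strict if $Y(u)>0$. By \eqref{gn}, for all $\omega\leq\oc$ we have $\gamma_\omega=(2\pi)^m\widehat\gamma_\omega$, minimizers exist, and they are independent of $y$. By \eqref{poho} their mass is
\[\frac{m\gamma_\omega}\omega=c_\circ\,(\omega/\oc)^{\frac m2-1}.\]
These masses fill $[c_\circ,\infty)$ if $m=1$. They all equal $c_\circ=\bar c$ if $m=2$. In both cases $\cG=(0,c_\circ)$.
\end{proof}

\end{document}
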